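\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Linear statistics of polynomials in Wigner and deterministic matrices]{Fluctuations of linear spectral statistics of selfadjoint polynomials in Wigner and deterministic matrices under four moments}
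\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for linear spectral statistics of any selfadjoint polynomial in independent Wigner matrices and bounded deterministic matrices. The Wigner entries need only four moments, and the covariance is expressed through operator-valued subordination. The test function may be any element of the Sobolev space $W^{s,1}$ with $s>1$, and this range of $s$ is optimal. We also show that the regularity $H^{1/2+\eps}$, expected to suffice for one Wigner matrix, does not suffice for polynomials. The main tool is a variance bound with a polylogarithmic loss which holds at every energy and on every scale.
\end{abstract}

\maketitle

\section{Introduction}

The trace of a smooth function of a large Wigner matrix has Gaussian fluctuations of order one. After the work of Khorunzhy, Khoruzhenko and Pastur \cite{KKP} on resolvents and of Bai and Yao \cite{BY} on analytic functions, much effort went into weakening the assumptions on the entries and on the function. Under a Lindeberg condition on fourth moments, the theorem was proved by Lytova and Pastur \cite{LP} and extended to the Sobolev class $H^{3/2+\eps}$ by Shcherbina \cite{Shc}. Heavier tails change the order of the fluctuations \cite{BGM}. With stronger tail assumptions, Sosoe and Wong \cite{SW} reached $H^{1+\eps}$. Johansson \cite{Joh} conjectured that the finiteness of the limiting variance, essentially an $H^{1/2}$ condition, should be enough. Kopel \cite{Kop} confirmed this for the GUE. Landon and Sosoe \cite{LS} obtained $H^{1/2+\eps}$ for entries with a smooth density and functions supported in the bulk. Diagonal deformations were studied by Ji and Lee \cite{JL} and by Dallaporta and Fevrier \cite{DF}.

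For polynomials in several matrices, the Gaussian case is described by second order freeness \cite{MS06}, see also \cite{DM} for differentiable test functions. Male, Mingo, P\'ech\'e and Speicher \cite{MMPS} treated several Wigner and deterministic matrices. Their test functions are polynomials, and their entries have all moments and a law invariant under complex conjugation. Our starting point is the theorem of Belinschi, Capitaine, Dallaporta and Fevrier \cite{BCDF}. It gives the fluctuations of the Stieltjes transform of a polynomial in one Wigner matrix and one diagonal matrix, assuming more than six moments off the diagonal, more than four on it, and an asymptotically real pseudo-variance. On small scales, the local law of Erd\H os, Kr\"uger and Nemish \cite{EKN} requires the solution of the Dyson equation to be bounded and stable. Guionnet, Huang and Wang \cite{GHW} verified these conditions outside finitely many energies, for polynomials without deterministic matrices. Mesoscopic fluctuations of block matrices are studied in \cite{KN}.

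In this paper we allow any number of Wigner matrices, arbitrary bounded deterministic matrices and complex pseudo-variances. We assume four moments off the diagonal and two on it. The central limit theorem holds for a class of test functions which contains $W^{s,1}$ for all $s>1$, hence the compactly supported functions of class $H^{1+\eps}$ or $C^{1+\eps}$. To our knowledge, this is new under four moments even for a single Wigner matrix. The theorem fails in $W^{1,1}$. One would have liked to prove it in $H^{1/2+\eps}$, but this statement is false: we give a counterexample in $H^s$ for every $s\in(1/2,5/6)$. In the scale $H^s$ the critical exponent thus lies in $[5/6,1]$, and we do not determine it.

The main difficulty is to bound the variance on small scales with no information on the limiting distribution, which may have atoms or singularities. After linearization, we let the imaginary part of the spectral parameter be a positive matrix. We choose it by a variational problem, so that the spectral window contains many eigenvalues in every direction of the coefficient space. We then pass from the free model to the random one by revealing the entries at independent uniform times. The variational problem is inspired by operator scaling \cite{GGOW}. The interpolation is related to those of \cite{CGP,BBvH} and to the method of characteristics \cite{HL,vSW}. The dyadic decomposition of the test function follows \cite{SW}, and the Gaussian limit is obtained by resampling in the spirit of \cite{Cha}.

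Sections \ref{model} and \ref{main} present the model and the results, and Section \ref{background} recalls some background. Section \ref{pencils} contains the key estimate, for linear pencils. The variance bound, the central limit theorem and the counterexamples are proved in Sections \ref{secvar}, \ref{secclt} and \ref{secopt}. Two appendices deal with concentration tools and with truncation.

\section{Presentation of the model}\label{model}

We consider the $N\times N$ random matrix
\[X_N:=P(W_1,\dots,W_p,D_1,\dots,D_{p'}),\]
where:
\begin{enumerate}
\item $P$ is a fixed selfadjoint polynomial in $p+p'$ noncommuting selfadjoint indeterminates;
\item $W_1,\dots,W_p$ are Hermitian, and all their entries on and above the diagonal are independent and centred;
\item\label{off} the entries of $W=W_\alpha$ above the diagonal are identically distributed, with
\[N\E|W_{12}|^2\to\sigma_\alpha^2>0,\qquad N\E[W_{12}^2]\to\theta_\alpha\in\C,\qquad N^2\E|W_{12}|^4\to\kappa_\alpha+2\sigma_\alpha^4+|\theta_\alpha|^2,\]
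and $N^2\E[|W_{12}|^4\mathbf 1_{|W_{12}|>\delta}]\to0$ for every $\delta>0$;
\item\label{diag} the diagonal entries of $W=W_\alpha$ are identically distributed, with $N\E[W_{11}^2]\to\tilde\sigma_\alpha^2\ge0$ and $N\E[W_{11}^2\mathbf 1_{|W_{11}|>\delta}]\to0$ for every $\delta>0$;
\item $D_1,\dots,D_{p'}$ are deterministic Hermitian matrices whose norms are bounded uniformly in $N$.
\end{enumerate}
The two Lindeberg conditions hold, for instance, when $\sqrt NW_{12}$ and $\sqrt NW_{11}$ have fixed laws with a finite fourth and second moment respectively. No convergence of the deterministic matrices is assumed. We study
\[\xi_N(f):=\Tr f(X_N)-\E[\Tr f(X_N)].\]

\section{Main results}\label{main}

\subsection{Definitions}

\subsubsection{Test functions}
For an absolutely continuous $f:\R\to\C$ with $f'\in L^1$, set
\[w_f(h):=\sup_{|a|\le h}\|f'(\cdot+a)-f'\|_{L^1},\qquad \|f\|_{\cW}:=\|f'\|_{L^1}+\int_0^1w_f(h)\log^2(e/h)\frac{dh}h .\]
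Let $\cW$ be the space where this seminorm is finite. It contains every $f$ with $w_f(h)=O(h^\eps)$ for some $\eps>0$. This covers $W^{s,1}(\R)$ for $s>1$, singularities of type $|x|^\eps$, and the functions $\varphi_z(x):=(z-x)^{-1}$, $z\notin\R$.

\subsubsection{Linearization}
By \cite{And}, see also \cite{MS}, there is a selfadjoint $m\times m$ matrix $L_P=\left(\begin{smallmatrix}0&v^*\\v&Q\end{smallmatrix}\right)$ of polynomials of degree at most one such that $Q^{-1}$ has polynomial entries and $P=-v^*Q^{-1}v$. We fix one and write
\[L_P(W,D)=A+\sum_{\alpha=1}^p\gamma_\alpha\otimes W_\alpha,\]
where $\gamma_\alpha\in M_m(\C)$ and $A\in M_m(\C)\otimes M_N(\C)$ are deterministic and Hermitian. We identify $b\in M_m(\C)$ with $b\otimes I_N$. For $B\in M_m(\C)\otimes M_N(\C)$, we write $B_{jk}\in M_m(\C)$ for its blocks and set $\tr_NB:=N^{-1}\sum_jB_{jj}$.

\subsubsection{The covariance}
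Let $(\mathcal A,\tau)$ be a tracial $W^*$-probability space containing $M_N(\C)$ and a standard semicircular system $\mathsf s_1,\dots,\mathsf s_p$ free from it. Let $\mathcal E$ be the conditional expectation from $M_m(\C)\otimes\mathcal A$ onto $M_m(\C)\otimes M_N(\C)$. Whenever the inverse exists, in particular at $b=ze_{11}$ with $z\notin\R$, set
\[M(b):=\mathcal E\Big[\Big(b-A-\sum_\alpha\sigma_\alpha\gamma_\alpha\otimes\mathsf s_\alpha\Big)^{-1}\Big].\]
Write $M=M(b)$ and $M'=M(b')$. Let $\theta^\alpha_{jl}$ be $\theta_\alpha$, $\Re\theta_\alpha$ or $\bar\theta_\alpha$ according as $j<l$, $j=l$ or $j>l$. Define two operators on $M_m(\C)^N$ by
\[(Tx)_k=\sum_{\alpha,j,l}\frac{\sigma_\alpha^2}NM_{kj}\gamma_\alpha x_l\gamma_\alpha M'_{jk},\qquad
(\tilde Tx)_k=\sum_{\alpha,j,l}\frac{\theta^\alpha_{jl}}NM_{kj}\gamma_\alpha x_l\gamma_\alpha^{\mathsf T}(M'_{kj})^{\mathsf T},\]
where $\mathsf T$ denotes transposition, and set
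\begin{align*}
J:={}&\sum_{\alpha,j}\frac{\tilde\sigma_\alpha^2-\sigma_\alpha^2-\Re\theta_\alpha}N\Tr(\gamma_\alpha M_{jj})\Tr(\gamma_\alpha M'_{jj})\\
&+\sum_{\alpha,j,k}\frac{\kappa_\alpha}{2N^2}\Tr(\gamma_\alpha M_{jj}\gamma_\alpha M_{kk})\Tr(\gamma_\alpha M'_{jj}\gamma_\alpha M'_{kk}),\\
\Delta_N(b,b'):={}&\det(1-T)\det(1-\tilde T)\,e^{-J},\qquad
\Gamma_N(z,z'):=-\partial_z\partial_{z'}\log\Delta_N(ze_{11},z'e_{11}).
\end{align*}
Since $Tx$ depends only on $\sum_lx_l$, the first determinant reduces to one of size $m^2$. So does the second when the $\theta_\alpha$ are real.

\subsection{Statement of results}

\begin{thm}\label{thmvar}
There is a constant $C$ such that $\E|\xi_N(f)|^2\le C\|f\|_{\cW}^2$ for all $N$ and all $f\in\cW$.
\end{thm}

By rescaling, $f((\cdot-E)/\eta)$ has a linear statistic of variance $O(\log^6(e/\eta))$, uniformly in $N$, $E\in\R$ and $\eta\in(0,1]$.

\begin{thm}\label{thmclt}
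\begin{enumerate}
\item[(i)] For every real $f\in\cW$, $\E[e^{i\xi_N(f)}]-e^{-\E[\xi_N(f)^2]/2}\to0$.
\item[(ii)] On each compact subset of $(\C\setminus\R)^2$, $\Delta_N(ze_{11},z'e_{11})$ is bounded away from zero for large $N$, and $\E[\xi_N(\varphi_z)\xi_N(\varphi_{z'})]-\Gamma_N(z,z')\to0$ uniformly.
\item[(iii)] Suppose that $\Gamma_N\to\Gamma$ pointwise, as is always the case along a subsequence. Then $(\xi_N(f))_{f\in\cW}$ converges in finite-dimensional distributions to a centred Gaussian process. Its covariance is the unique continuous bilinear form on $\cW$ which depends only on the restrictions of the functions to a bounded interval and maps $(\varphi_z,\varphi_{z'})$ to $\Gamma(z,z')$. Moreover, $z\mapsto\xi_N(\varphi_z)$ converges in distribution in the space of analytic functions on $\C\setminus\R$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmopt}
\begin{enumerate}
\item[(i)] If $X_N$ is a GUE matrix, there is $f\in W^{1,1}(\R)$ such that $(\xi_N(f))_N$ is not tight.
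\item[(ii)] There is a model as in Section \ref{model}, with one GUE matrix, such that for every $s\in(1/2,5/6)$ there is $f\in H^s(\R)$ for which $(\xi_N(f))_N$ is not tight.
\end{enumerate}
\end{thm}

\begin{rmk}
In the setting of \cite{BCDF}, $M$ is block diagonal and the averages over indices converge to integrals against the limiting spectral measure $\nu$ of $D$. If $\theta=0$ or if $L_P$ has real coefficients, then $\tilde T=(\theta/\sigma^2)T$, and we recover \cite[Theorem 2]{BCDF}. The formula displayed there has no transposes, but they are needed in general. Indeed, without them the covariance for the GOE would always be twice that for the GUE. Now let $X_N=i(WD-DW)$ with $D$ diagonal. For the GOE, $\Tr X_N^3=0$. For the GUE, its variance tends to $3\sigma^6\int(x-y)^2(y-z)^2(z-x)^2\,d\nu^{\otimes3}$, which is generally positive.
\end{rmk}

\section{Review of background}\label{background}

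\subsection{Generalized resolvent}
For selfadjoint $H$ and $\Im b>0$, put $G(b)=(b-H)^{-1}$ and $\cG(b)=-\Im G(b)$. Then $\|G(b)\|\le\|(\Im b)^{-1}\|$ and $\cG(b)=G(b)(\Im b)G(b)^*=G(b)^*(\Im b)G(b)$. For a positive definite matrix $y$, set $\|x\|_y:=\|y^{-1/2}xy^{-1/2}\|$. We write $x\asymp x'$ when $cx\le x'\le Cx$ in the order of selfadjoint operators. The identity $G(b)=G(b_0)(1+(b-b_0)G(b_0))^{-1}$ gives the Harnack inequality
\begin{equation}\label{harnack}
\cG(b)\asymp G(b)\,y\,G(b)^*\asymp\cG(b_0)\qquad\text{if }y=\Im b_0\text{ and }\|b-b_0\|_y\le1/2,
\end{equation}
with absolute constants. If $\cS(x)=\sum_\alpha\gamma_\alpha x\gamma_\alpha$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|\langle v,\cS(x)v'\rangle|^2\le\|x\|_y^2\,\langle v,\cS(y)v\rangle\langle v',\cS(y)v'\rangle .
\end{equation}

\subsection{Linearization}
Evaluate $P$ and $L_P$ at selfadjoint operators of bounded norm. By the Schur complement formula, $(z-P)^{-1}$ is the upper left corner of $(ze_{11}-L_P)^{-1}$, and
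\begin{equation}\label{lin}
\|(ze_{11}-L_P)^{-1}\|\le C\big(1+\|(z-P)^{-1}\|\big).
\end{equation}
For matrices, we also have $\det(ze_{11}-L_P)=\det(-Q)\det(z-P)$.

\subsection{Subordination}
Let $H\in M_m(\C)\otimes M_N(\C)$ be Hermitian, $s\in[0,1]$ and $\Im b>0$. Define
\[\mathbf r(b)=\Big(b-H-\sqrt s\sum_\alpha\gamma_\alpha\otimes\mathsf s_\alpha\Big)^{-1},\qquad g(H,s,b)=(\id\otimes\tau)\,\mathbf r(b),\qquad\omega(H,s,b)=b-s\cS(g).\]
Then $\mathcal E[\mathbf r(b)]=(\omega-H)^{-1}$ \cite{Voi,BMS}. By \cite{HRS}, $\omega$ is the only solution with $\Im\omega>0$ of
\begin{equation}\label{dyson}
\omega=b-s\cS\big(\tr_N(\omega-H)^{-1}\big).
\end{equation}
In particular $M(b)^{-1}=b-A-\sum_\alpha\sigma_\alpha^2\gamma_\alpha(\tr_NM(b))\gamma_\alpha$. The function $g$ is smooth in $(H,s)$, being even in $\sqrt s$. With the principal logarithm, set
\[U(H,s,b):=\Tr\log(\omega-H)+\tfrac{Ns}2\Tr(g\,\cS(g)).\]
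When $U$ is differentiated, the terms containing $dg$ cancel, and
\begin{equation}\label{dU}
dU=N\Tr(g\,db)-\Tr\big((\omega-H)^{-1}dH\big)-\tfrac N2\Tr(g\,\cS(g))\,ds .
\end{equation}

\section{A variance bound for linear pencils}\label{pencils}

Fix $r_*=1.01$ and
\[\psi(x):=\frac12\log\frac{x^2+r_*^2}{x^2+1}=\int_1^{r_*}\frac{r\,dr}{x^2+r^2}.\]
In this section, $A$ and the $\gamma_\alpha$ are arbitrary Hermitian matrices of norm at most $\Lambda$, where $\Lambda\ge2$. The entries of the $W_\alpha$ on and above the diagonal are independent and centred, with
\[\E|W_{jk}|^2=1/N,\quad\E|W_{jk}|^4\le C_0/N^2\quad(j\ne k),\qquad\E[W_{jj}^2]\le C_0/N .\]
Constants depend only on $m$, $p$ and $C_0$.

\begin{thm}\label{thmpencil}
If $H=A+\sum_\alpha\gamma_\alpha\otimes W_\alpha$, then $\Var\Tr\psi(H)\le C\log^4\Lambda$.
\end{thm}

Let $g_0=g(A,1,i)$ and $\rho=-\Im g_0$, so that $\Lambda^{-C}\le\rho\le I_m$. The matrix $N\rho$ is the free prediction for $N\tr_N(1+H^2)^{-1}$, which counts the eigenvalues of order one direction by direction. We first treat the case where every direction is well populated.

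\begin{prop}\label{populated}
There is a constant $K_0$ with the following property. If $K\ge K_0$ and $N\rho\ge KI_m$, then for some deterministic number $n_*$, with probability at least $1-\Lambda^Ce^{-cK}$,
\[\|N\tr_N(1+H^2)^{-1}-N\rho\|\le K\qquad\text{and}\qquad|\Tr\psi(H)-n_*|\le K .\]
\end{prop}

\subsection{Notations}
We work under the assumptions of Proposition \ref{populated}. Until the end of Section \ref{oneentry}, $s\in[0,1]$ is fixed and $H$ denotes an arbitrary Hermitian matrix. Put
\[\omega_s=i-s\cS(g_0),\qquad y=\Im\omega_s=I_m+s\cS(\rho),\qquad\cB_r=\{\omega:\|\omega-\omega_s\|_y\le r\}.\]
Since $\rho\ge K/N$, \eqref{cs} gives
\begin{equation}\label{norms}
\|s\cS(x)\|_y\le\|x\|_\rho\le\tfrac NK\|x\| .
\end{equation}
We also have $\frac sN\Tr\cS(y^{-1})=\frac sN\Tr(y^{-1}\cS(I_m))\le\frac1K\Tr(y^{-1}s\cS(\rho))\le\frac mK$. By \eqref{cs} again,
\begin{equation}\label{dual}
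\|\tfrac sN\cS(x)\|\le\tfrac mK\|x\|_{y^{-1}} .
\end{equation}

For $\phi$ analytic near $\mathbb D=\{b:\|b-i\|\le1/100\}$, define $\nabla\phi$ by $d\phi=\Tr(\nabla\phi\,db)$ and put $\mathcal L\phi=(\nabla\phi(i),\phi(ir_*)-\phi(i))$. Its Euclidean norm satisfies $|\mathcal L\phi|\le C\sup_{\mathbb D}|\phi|$. The quantity to be controlled is
\[Z(H)=Z_s(H):=\mathcal L\big[U(H,s,\cdot)-U(A,1,\cdot)\big].\]
By \eqref{dU}, its first component is $N(g(H,s,i)-g_0)$. We call $H$ \emph{regular} if $|Z(H)|\le K/100$.

\begin{lem}\label{regular}
If $V$ is Hermitian of rank at most $2m$, then $|Z(H+V)-Z(H)|\le C$. If $H$ is regular, then:
\begin{enumerate}
\item[(a)] $\|\omega(H,s,b)-\omega(H,s,b')\|_y\le9\|b-b'\|$ whenever $\|b-i\|,\|b'-i\|\le1/2$;
\item[(b)] $\omega(H,s,b)\in\cB_{1/10}$ for $b\in\mathbb D$;
\item[(c)] $\tr_N\cG(\omega)\asymp\rho$ for $\omega\in\cB_{1/2}$.
\end{enumerate}
\end{lem}

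\begin{proof}
For $b\in\mathbb D$, adding $V$ changes $\mathbf r(b)$ by an operator of norm at most $4$ whose support has $\Tr\otimes\tau$-trace at most $2m/N$. So $Ng$ changes by $O(1)$, and the first claim follows from \eqref{dU}.

If $H$ is regular, then $\|g(H,s,i)-g_0\|_\rho\le1/100$ by \eqref{norms}. Thus $\omega(H,s,i)\in\cB_{1/100}$, and $-\Im g(H,s,i)$ lies between $\rho/2$ and $2\rho$. Now (c) follows from \eqref{harnack}. Next, $\mathbf r(b)-\mathbf r(b')=\mathbf r(i)\,\Xi\,\mathbf r(i)$ with $\|\Xi\|\le4\|b-b'\|$. Both $\mathbf r(i)\mathbf r(i)^*$ and $\mathbf r(i)^*\mathbf r(i)$ have image $-\Im g(H,s,i)$ under $\id\otimes\tau$. By Cauchy--Schwarz, $\|g(H,s,b)-g(H,s,b')\|_\rho\le8\|b-b'\|$. With \eqref{norms} and $y\ge I_m$, this gives (a), and then (b).
\end{proof}

\subsection{Changing one entry}\label{oneentry}
We index the entries by $e=(\alpha,j,k)$ with $j\le k$. Let $V_e(x)=\gamma_\alpha\otimes(xE_{jk}+\bar xE_{kj})$ if $j<k$, and $V_e(x)=x\gamma_\alpha\otimes E_{jj}$, with $x$ real, if $j=k$. Set
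\[F_{jk}(\omega)=\rho^{-1/2}G(\omega)_{jk}\gamma_\alpha\rho^{1/2},\qquad d_{jk}=\sup_{\cB_{1/4}}\|F_{jk}\|,\qquad o_e=d_{jk}+d_{kj}.\]
For $j<k$, let $a_e=d_{jj}d_{kk}$ and $q_e(\omega)=\Tr(F_{jj}F_{kk})$. For $j=k$, let $a_e=0$ and $q_e=0$. The effect of an entry of value $x$ is measured by
\[\eps_e(H,x)=|x|o_e+|x|^2a_e,\qquad\bar\eps_e(H)=\eps_e(H,N^{-1/2}).\]
If $x_e$ has the law of the entry $e$, then $\E[\eps_e(H,x_e)^2]\le C\bar\eps_e(H)^2$.

\begin{lem}\label{frozen}
Suppose that $\eps=\eps_e(H,x)$ is smaller than a suitable constant. Let $V=V_e(x)$ and $h_\lambda(\omega)=\Tr\log(\omega-H-\lambda V)-\Tr\log(\omega-H)$ for $\lambda\in[0,1]$. On $\cB_{1/4}$, $h_\lambda$ and $\partial_\lambda h_\lambda$ are $O(\eps)$, and
\[h_1=-\Tr(GV)-|x|^2q_e+O(\eps^2),\qquad\Tr(GV)=O(|x|o_e).\]
When $H$ is replaced by $H+V$, $q_e$ changes by $O(a_e\eps)$, and the new values of $a_e$ and $o_e$ are $O(a_e)$ and $O(o_e+|x|a_e)$.
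\end{lem}

\begin{proof}
Let $j<k$, and consider
\[F=\begin{pmatrix}F_{jj}&F_{jk}\\F_{kj}&F_{kk}\end{pmatrix},\qquad\Pi=F\begin{pmatrix}0&x\\\bar x&0\end{pmatrix}=\begin{pmatrix}\bar xF_{jk}&xF_{jj}\\\bar xF_{kk}&xF_{kj}\end{pmatrix}.\]
By the resolvent identity, $F$ becomes $(1-\lambda\Pi)^{-1}F$ when $H$ becomes $H+\lambda V$. Moreover $\partial_\lambda h_\lambda=-\Tr(\Pi(1-\lambda\Pi)^{-1})$. The diagonal blocks of $\Pi$ are $O(\eps)$, and the product of the norms of its two other blocks is at most $\eps$. By the Schur complement formula,
\[(1-\lambda\Pi)^{-1}=\begin{pmatrix}1+O(\eps)&O(|x|d_{jj})\\O(|x|d_{kk})&1+O(\eps)\end{pmatrix},\qquad\partial_\lambda h_\lambda=-\Tr\Pi-2\lambda|x|^2q_e+O(\eps^2).\]
All the claims follow, since $\Tr\Pi=\Tr(GV)$. For $j=k$, argue in the same way with $\Pi=xF_{jj}$.
\end{proof}

Applying the last assertion to $H+V$ and $-V$, we get, for any fixed $C_1$,
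\begin{equation}\label{back}
\min(1,\bar\eps_e(H))\le C\,\bar\eps_e(H+V_e(x))\qquad\text{if }|x|\le C_1N^{-1/2}.
\end{equation}
We now account for the dependence of $\omega$ on $H$. Put $Q_e(H)=\mathcal L[q_e(\omega(H,s,\cdot))]$. For regular $H$, it is $O(a_e)$.

\begin{lem}\label{increment}
Suppose that $H+V_e(x)$ is regular for every $x$. There is a real-linear map $l$ such that, for all $x$, with $V=V_e(x)$ and $\eps=\eps_e(H,x)$,
\begin{gather*}
|Z(H+V)-Z(H)|\le C\min(1,\eps),\qquad Z(H+V)-Z(H)=l(x)-|x|^2Q_e(H)+O(\eps^2),\\
|Q_e(H+V)-Q_e(H)|\le C\eps\,\big(a_e(H)+a_e(H+V)\big).
\end{gather*}
\end{lem}

\begin{proof}
Take $l(x)=-\mathcal L[\Tr(G(\omega(H,s,\cdot))V)]=O(\eps)$. If $\eps\ge c$, the three estimates follow from Lemma \ref{regular}. Assume then that $\eps$ is small. Fix $b\in\mathbb D$ and let $\omega^\lambda=\omega(H+\lambda V,s,b)\in\cB_{1/10}$. Equation \eqref{dyson} for $H+\lambda V$ can be written
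\[\omega^\lambda=b^\lambda-s\cS\big(\tr_N(\omega^\lambda-H)^{-1}\big),\qquad b^\lambda:=b-\tfrac sN\cS\big(\nabla h_\lambda(\omega^\lambda)\big).\]
Cauchy's estimate on $\cB_{1/4}$ gives $\|\nabla h_\lambda(\omega^\lambda)\|_{y^{-1}}\le C\eps$. Hence $\|b^\lambda-b\|\le C\eps/K$ by \eqref{dual}. By uniqueness, $\omega^\lambda=\omega(H,s,b^\lambda)$, and Lemma \ref{regular}(a) yields $\|\omega^\lambda-\omega^0\|_y\le C\eps$. By \eqref{dU} and Cauchy's estimate,
\[U(H+V,s,b)-U(H,s,b)=\int_0^1(\partial_\lambda h_\lambda)(\omega^\lambda)\,d\lambda=h_1(\omega^0)+O(\eps^2).\]
In the same way $q_e(\omega^1)-q_e(\omega^0)=O(a_e\eps)$. These bounds are uniform in $b\in\mathbb D$. It remains to use Lemma \ref{frozen} and to apply $\mathcal L$.
\end{proof}

\subsection{Summing over the entries}
For $t\in[0,1]$, let $H_t$ be obtained from $A+\sum_\alpha\gamma_\alpha\otimes W_\alpha$ by keeping each entry $e$ with probability $t$, independently, and replacing it by $0$ otherwise. We take $s=1-t$ and put
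\[\ell_s:=\|\cS(\rho)\|_y\le\min(1/s,p\Lambda^2).\]

\begin{lem}\label{sum}
There is a random variable $\zeta\ge0$ with $\E\zeta\le\Lambda^Ce^{-c_1K}$ such that, whenever $H_t$ is regular,
\[\sum_e\bar\eps_e(H_t)^2\le C(1+\ell_s)+\zeta .\]
\end{lem}

\begin{proof}
Suppose that $H_t$ is regular. For $\omega\in\cB_{1/2}$, \eqref{harnack} and Lemma \ref{regular}(c) give
\[\sum_{j,k}\|F_{jk}\|_{HS}^2=\Tr\big(\rho^{-1}G\gamma_\alpha\rho\gamma_\alpha G^*\big)\le\ell_s\Tr(\rho^{-1}GyG^*)\le CN\ell_s .\]
By the mean value property, $d_{jk}^2$ is at most $C$ times the average of $\|F_{jk}\|_{HS}^2$ over $\cB_{1/2}$. Thus $N^{-1}\sum_eo_e^2\le C\ell_s$. It remains to bound $N^{-2}\sum_ea_e^2\le\sum_\alpha(N^{-1}\sum_jd_{jj}^2)^2$.

Let $G^{(j)}$ and $\cG^{(j)}$ refer to $H_t$ with its $j$-th block row and column removed, and let $Y$ be the $j$-th block column without its diagonal block. The Schur formula gives
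\begin{equation}\label{schur}
\cG_{jj}=G_{jj}\big(\Im\omega+Y^*\cG^{(j)}Y\big)G_{jj}^* .
\end{equation}
At $\omega_s$, the matrix $G-(G^{(j)}\oplus0)$ has rank at most $m$ and norm at most $2$. Since $N\rho\ge K_0$, regularity therefore implies
\begin{equation}\label{minor}
\sum_{k\ne j}\cG^{(j)}(\omega_s)_{kk}\ge c_2N\rho .
\end{equation}
Let $\mathcal F_j$ be the event that \eqref{minor} holds but
\begin{equation}\label{wegner}
y+Y^*\cG^{(j)}(\omega_s)Y\ge c_3\,\cS(\rho)
\end{equation}
fails, where $c_3\le1/2$ is a small constant. We claim that $\P(\mathcal F_j)\le\Lambda^Ce^{-c_1K}$.

For $t\le1/2$ the event is empty, as $y\ge\cS(\rho)/2$. Let $t>1/2$, and condition on a minor satisfying \eqref{minor}. Fix a unit vector $v\in\C^m$ and put $\vartheta=\langle v,\cS(\rho)v\rangle$. Then $\cG^{(j)}(\omega_s)^{1/2}Yv=B\xi+a$, where $a$ is deterministic and $\xi$ lists the off-diagonal Wigner entries of column $j$ of $H_t$, multiplied by $\sqrt N$. The columns of $B$ are the vectors $N^{-1/2}\cG^{(j)}(\omega_s)^{1/2}(\gamma_\alpha v\otimes e_k)$. Since $\cG^{(j)}(\omega_s)\le1$,
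\[\|B\|_{HS}^2\ge c_2\vartheta,\qquad\|B\|^2\le N^{-1}\sum_\alpha\|\gamma_\alpha v\|^2\le\vartheta/K .\]
By Lemma \ref{smallball}, $\|B\xi+a\|^2\ge c\vartheta$ except with probability $Ce^{-cK}$. Next, $\E\|Y\|^2\le C\Lambda^2$, so $\|Y\|\le\Theta:=\Lambda e^{c'K}$ except with probability $Ce^{-2c'K}$. Take a union bound over a net of the unit sphere of mesh $1/(C\Theta)$, which has at most $(C\Theta)^{2m}$ points, and choose $c'$ small. Outside an event of probability $\Lambda^Ce^{-c_1K}$, we obtain
\[\|\cG^{(j)}(\omega_s)^{1/2}Yv\|+1\ge c\|\cS(\rho)^{1/2}v\|\]
for all unit vectors $v$. As $y\ge I_m$, this implies \eqref{wegner}, and the claim is proved.

By \eqref{harnack}, inequality \eqref{wegner} extends to $\cB_{1/4}$ with a smaller constant. Together with \eqref{schur}, it gives $d_{jj}^2\le C\Tr(\rho^{-1}\cG(\omega_s)_{jj})$, and the average of this bound over $j$ is $O(1)$ by Lemma \ref{regular}(c). On $\mathcal F_j$ we use the trivial bound $d_{jj}\le\Lambda^C$. The lemma follows with $\zeta=\Lambda^CN^{-1}\sum_j\mathbf 1_{\mathcal F_j}$.
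\end{proof}

\subsection{Proof of Proposition \ref{populated}}
Let $c_0=\min(c_1,1/200)$. Choose a smooth nondecreasing function $\phi$ with $\phi',\phi''=O(1)$, equal to the identity up to $c_0K$ and constant beyond $c_0K+1$. Set $\Psi(Z)=\exp\phi(\sqrt{1+|Z|^2})$. The first two derivatives of $\Psi$ are $O(\Psi)$, and $\Psi$ changes by a bounded factor when $Z$ changes by $O(1)$.

Write $Z_t=Z_{1-t}(H_t)$, so that $Z_0=0$. Let $H^e$ be $H_t$ with the entry $e$ set to zero, and let $x_e$ be a fresh copy of that entry of $W$. By \eqref{dU},
\[-\partial_sU=\frac1N\sum_eq_e+\frac1{2N}\sum_{\alpha,j}\Tr(F_{jj}^2),\]
evaluated at $\omega(H,s,b)$. Differentiating with respect to the probability of keeping each entry, and with respect to $s$, we find
\[\frac d{dt}\E\Psi(Z_t)=\sum_e\E I_e+\E\Big[D\Psi(Z_t)\,\mathcal L\Big[\frac1{2N}\sum_{\alpha,j}\Tr(F_{jj}^2)\Big]\Big],\]
where
\[I_e=\Psi\big(Z(H^e+V_e(x_e))\big)-\Psi\big(Z(H^e)\big)+N^{-1}D\Psi(Z_t)\,Q_e(H_t).\]
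We claim that
\begin{equation}\label{Ie}
|\E I_e|\le C\,\E\big[\mathbf 1_{H_t\text{ regular}}\,\Psi(Z_t)\,\bar\eps_e(H_t)^2\big].
\end{equation}
Condition on $H^e$. If $|Z(H^e)|\ge c_0K+C$, then $I_e=0$ by Lemma \ref{regular}. Otherwise, for $K_0$ large, all the matrices $H^e+V_e(x)$ are regular, and the corresponding values of $\Psi$ are comparable to $\Psi^e:=\Psi(Z(H^e))$.

Suppose first that $\bar\eps_e(H^e)\le1$. By Lemma \ref{increment}, the difference in $I_e$ has conditional expectation
\[-N^{-1}D\Psi(Z(H^e))\,Q_e(H^e)+O\big(\Psi^e\,\bar\eps_e(H^e)^2\big).\]
Let $\eps=\eps_e(H^e,x)$, where $x$ is the value of the entry $e$ in $H_t$. By the same lemma and the bound $a_e/N\le\bar\eps_e$, the last term of $I_e$ equals
\[N^{-1}D\Psi(Z(H^e))\,Q_e(H^e)+O\big(\Psi^e\,\eps\,(\bar\eps_e(H^e)+\bar\eps_e(H_t))\big).\]
The main terms cancel. If instead $\bar\eps_e(H^e)>1$, we simply use $|I_e|\le C\Psi^e(1+\bar\eps_e(H_t))$. In both cases,
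\[|\E[I_e\mid H^e]|\le C\Psi^e\Big(\min(1,\bar\eps_e(H^e)^2)+\E[\bar\eps_e(H_t)^2\mid H^e]\Big).\]
For a suitable $C_1$, we have $|x|\le C_1N^{-1/2}$ with probability at least $1/2$. By \eqref{back}, the first term in the bracket is then bounded by a multiple of the second. This proves \eqref{Ie}.

The term involving $\Tr(F_{jj}^2)$ is bounded by the right-hand side of \eqref{Ie}, summed over the diagonal entries. Since $\Psi\le Ce^{c_1K}$, Lemma \ref{sum} gives
\[\frac d{dt}\E\Psi(Z_t)\le C(1+\ell_{1-t})\,\E\Psi(Z_t)+\Lambda^C .\]
As $\int_0^1\ell_s\,ds\le C\log\Lambda$, Gr\"onwall's lemma yields $\E\Psi(Z_1)\le\Lambda^C$. Hence $\P(|Z_1|\ge c_0K)\le\Lambda^Ce^{-c_0K}$. Finally, $U(H,0,b)=\Tr\log(b-H)$. The two estimates are therefore the imaginary part of the first component of $Z_1$ and the real part of its second component. \qed

\subsection{Choice of the scale: proof of Theorem \ref{thmpencil}}
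Let $K_0\le K\le N/2$, and let $\mathbf H=A+\sum_\alpha\gamma_\alpha\otimes\mathsf s_\alpha$. From now on $y\ge I_m$ is a variable, and we write $B_y=y^{-1/2}By^{-1/2}$. Consider
\[\Phi(y)=N(\Tr\otimes\tau)\log|iy-\mathbf H|-K\log\det y=(N-K)\log\det y+\tfrac N2(\Tr\otimes\tau)\log(1+\mathbf H_y^2).\]
The equality is the multiplicativity of the Fuglede--Kadison determinant. Since $\Phi(I_m)\le CN\log\Lambda$, the minimum of $\Phi$ over $\{y\ge I_m\}$ is attained, at a point $y$ satisfying $\log\det y\le C\log\Lambda$.

The gradient of $\Phi$ is $y^{-1/2}(n_0-K)y^{-1/2}$, where $n_0=N(\id\otimes\tau)(1+\mathbf H_y^2)^{-1}$. At the minimum it is positive semidefinite and orthogonal to $y-I_m$. Thus $n_0\ge K$, and $n_0-K$ vanishes on the range of $y-I_m$. In particular $\Tr(n_0\log y)=K\log\det y$.

The pencil $H_y$ has coefficients of norm at most $\Lambda$, and its matrix $N\rho$ is $n_0$. So Proposition \ref{populated} applies to it. Put $n=N\tr_N(1+H_y^2)^{-1}$. With probability at least $1-\Lambda^Ce^{-cK}$,
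\begin{equation}\label{good}
|\Tr\psi(H_y)-n_*|\le K,\qquad\Tr(n\log y)\le2K\log\det y\le CK\log\Lambda .
\end{equation}

It remains to compare $H_y$ with $H$. For $r\in\{1,r_*\}$ and $\lambda\in[0,1]$, let $v_r(\lambda)=\log|\det(iry^\lambda-H)|$. Then
\[\Tr\psi(H)=v_{r_*}(0)-v_1(0),\qquad\Tr\psi(H_y)=v_{r_*}(1)-v_1(1).\]
We have $e^{2v_r(\lambda)}=(\det y)^{2N\lambda}\det(r^2+H_{y^\lambda}^2)$. In a basis where $y$ is diagonal, the Cauchy--Binet formula shows that this is a sum of exponentials in $\lambda$ with nonnegative coefficients. Hence $v_r$ is convex. Its derivative is $\Tr(r^2(r^2+H_{y^\lambda}^2)^{-1}\log y)\ge0$, so
\[0\le v_r(1)-v_r(0)\le v_r'(1)\le r^2\Tr(n\log y).\]
On the event \eqref{good}, we conclude that $|\Tr\psi(H)-n_*|\le CK\log\Lambda$.

If $H'$ is an independent copy of $H$, it follows that
\[\P\big(|\Tr\psi(H)-\Tr\psi(H')|>CK\log\Lambda\big)\le\Lambda^Ce^{-cK}.\]
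This also holds for $K>N/2$, because $0\le\Tr\psi(H)\le mN$. Integrating over $K\ge C\log\Lambda$ proves the theorem. \qed

\section{Proof of Theorem \ref{thmvar}}\label{secvar}

\subsection{Reduction of the problem}\label{reduction}
We return to the model of Section \ref{model}. Since $|\xi_N(f)|\le N\|f'\|_{L^1}$, we may assume that $N$ is large. By Lemma \ref{truncation}, it suffices to prove Theorems \ref{thmvar} and \ref{thmclt} after the entries of modulus greater than $1$ have been replaced by $0$. We keep the notation $X_N$ for the resulting matrix, and now write $W_\alpha$ for the truncated and recentred Wigner matrices. The linearization of $X_N$ is
\[H=\hat A+\sum_\alpha\gamma_\alpha\otimes W_\alpha,\qquad\|\hat A-A\|=O(N^{-1}).\]
The entries are bounded by $2$ and satisfy Assumptions \eqref{off} and \eqref{diag}. Moreover, for some $R$,
\begin{equation}\label{trunc}
N^2\E|W_{12}|^6+N\E[W_{11}^4]\to0,\qquad\P(\Omega^c)\le CN^{-10},\quad\text{where }\Omega=\{\max_\alpha\|W_\alpha\|\le R\}.
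\end{equation}
Let $\Omega'=\{\max_\alpha\|W_\alpha\|\le R+4\}$, and let $R_1$ be a bound for $\|X_N\|$ on $\Omega'$.

\subsection{A bound on one scale}

\begin{prop}\label{onescale}
For all $E\in\R$ and $\eta\in(0,1]$, $\Var\Tr\psi((X_N-E)/\eta)\le C\log^4(e/\eta)$.
\end{prop}

\begin{proof}
If $\|G(b)\|\le\lambda$ on $\Omega'$ with $\lambda\ge1$, and $\beta\in M_m(\C)$ has norm at most $1$, Lemma \ref{es} gives
\begin{equation}\label{apriori}
\Var\big(\mathbf 1_{\Omega'}\Tr(\beta G(b))\big)\le C\lambda^6 .
\end{equation}
Indeed, the squared norm of the gradient is $O(\|G\beta G\|_{HS}^2)=O(N\lambda^4)$, and the second derivatives in one entry are $O(\lambda^3)$. For $\delta\ge0$, put $y_\delta=\eta e_{11}+\delta I_m$ and
\[Y(\delta)=\log|\det(Ee_{11}+ir_*y_\delta-H)|-\log|\det(Ee_{11}+iy_\delta-H)|.\]
Then $Y(0)=\Tr\psi((X_N-E)/\eta)$, while $Y(\delta)=\Tr\psi(y_\delta^{-1/2}(H-Ee_{11})y_\delta^{-1/2})$ for $\delta>0$. These variables lie in $[0,mN]$, so the complement of $\Omega'$ is negligible.

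If $|E|>R_1+1$, write $Y(0)=-\int_\eta^{r_*\eta}\Im\Tr(e_{11}G((E+ir)e_{11}))\,dr$. By \eqref{lin}, we may use \eqref{apriori} with $\lambda=C$.

If $|E|\le R_1+1$, take $\delta=c\eta^3$. Absorb the factors $(N\E|W_{12}|^2)^{1/2}$ into the $\gamma_\alpha$. Theorem \ref{thmpencil} with $\Lambda=C/\delta$ gives $\Var Y(\delta)\le C\log^4(e/\eta)$. For $\delta'\in[0,\delta]$, the derivative $Y'(\delta')$ is a combination of traces of resolvents whose norm is $O(1/\eta)$ on $\Omega'$, by \eqref{lin} and a Neumann series. Hence \eqref{apriori} yields $\Var(\mathbf 1_{\Omega'}(Y(\delta)-Y(0)))\le C\delta^2\eta^{-6}\le C$.
\end{proof}

\subsection{Dyadic decomposition}
Fix $\chi_0\in C_c^\infty(\R)$ equal to $1$ on $[-R_1,R_1]$. Replacing $f$ by $\chi_0\cdot(f-f(0))$ multiplies $\|f\|_{\cW}$ by at most a constant. By \eqref{trunc}, it changes $\xi_N(f)$ by $O(\|f'\|_{L^1})$ in $L^2$. We may thus assume that $\|f\|_{L^1}\le C\|f\|_{\cW}$.

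Let $f=\sum_{j\ge0}f_j$ be a Littlewood--Paley decomposition, with $\hat f_j$ supported in $[-2^{j+1},2^{j+1}]$. It converges uniformly, and $\|f_0\|_{L^1}\le C\|f\|_{L^1}$. For $j\ge1$, $f_j$ is the convolution of $f'$ with $\phi(2^j\cdot)$, for a fixed Schwartz function $\phi$ of integral zero. Since $w_f(ah)\le(1+a)w_f(h)$, we get $\|f_j\|_{L^1}\le C2^{-j}w_f(2^{-j})$.

The function $\psi$ is integrable, and $\hat\psi(\xi)=\pi\int_1^{r_*}e^{-r|\xi|}dr>0$. By Wiener's lemma, there is $k\in L^1$ with $\hat k\hat\psi=1$ on $[-2,2]$. After rescaling,
\[f_j(x)=2^j\int g_j(E)\,\psi(2^j(x-E))\,dE,\qquad\|g_j\|_{L^1}\le\|k\|_{L^1}\|f_j\|_{L^1}.\]
Proposition \ref{onescale} and Minkowski's inequality now give
\[\|\xi_N(f)\|_{L^2}\le C\sum_{j\ge0}2^j(1+j)^2\|f_j\|_{L^1}\le C\|f\|_{\cW}.\qquad\qed\]

\section{Proof of Theorem \ref{thmclt}}\label{secclt}

We keep the conventions of Section \ref{reduction}. Call a sequence $(F_N)$ of real random variables with bounded variances \emph{asymptotically normal} if
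\[\E e^{i\lambda(F_N-\E F_N)}-e^{-\lambda^2\Var F_N/2}\to0\qquad\text{for all }\lambda\in\R.\]
This property is stable under approximation for the seminorm $\limsup_N(\Var F_N)^{1/2}$. We first work in the set $\mathcal U=\{b:\Im b>R_0\text{ or }\Im b<-R_0\}$, with $R_0$ large, where $\|G(b)\|\le1/R_0$. There we study $u(b)=\Tr\log(b-H)$, whose variance is bounded by Lemma \ref{es}.

\subsection{A law of large numbers}
Let $x=(x_e)$ be the family of entries. Let $x^t$ be obtained from $x$ by keeping each coordinate with probability $t$ and resampling it otherwise. Fix $b,b'\in\mathcal U$. We write $G$ for $G(b)$ evaluated at $x$, and $G'$ for $G(b')$ evaluated at $x^t$. To treat $T$ and $\tilde T$ together, let $(G'',M'',\gamma''_\alpha,c^\alpha_{jk})$ stand for either
\[(G',M',\gamma_\alpha,\sigma_\alpha^2/N)\qquad\text{or}\qquad(G'^{\mathsf T},M'^{\mathsf T},\gamma_\alpha^{\mathsf T},\theta^\alpha_{jk}/N).\]
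Identify $M_m(\C)^N$ with the block diagonal matrices, and define
\[(\mathcal Cw)_j=\sum_{\alpha,k}c^\alpha_{jk}\gamma_\alpha w_k\gamma_\alpha'',\qquad(\mathcal Mw)_k=(MwM'')_{kk}.\]
Then $\mathcal{MC}$ is $T$ in the first case and $\tilde T$ in the second. For $R_0$ large, its operator norm with respect to $\max_k\|w_k\|$ is less than $1/2$.

\begin{lem}\label{lln}
Uniformly in $t\in[0,1]$, we have $N^{-1}\sum_j\E\|G_{jj}-M_{jj}\|^2\to0$ and
\begin{equation}\label{two}
\sum_{\alpha,j,k}c^\alpha_{jk}\Tr(\gamma_\alpha G_{kj})\Tr(\gamma_\alpha''G''_{jk})-\Tr\big((1-t\mathcal{MC})^{-1}\mathcal{MC}\big)\to0\quad\text{in }L^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be deterministic and block diagonal, with $\|w\|\le1$. Consider
\[\mathbf G=\begin{pmatrix}G^{-1}&-w\\0&G''^{-1}\end{pmatrix}^{-1}=\begin{pmatrix}G&GwG''\\0&G''\end{pmatrix}=:\Big(\mathbf B-\sum_e\mathbf X_e\Big)^{-1}.\]
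Here $\mathbf B$ is deterministic, and the $\mathbf X_e$ are the independent centred contributions of the pairs $(x_e,x_e^t)$. We have $\|\mathbf G\|\le3/R_0$ for all values of the entries. Let $\mathbf G^e$ be $\mathbf G$ with $\mathbf X_e$ removed. For a vector $v$, let $v_e$ be its part at the sites $j,k$ of $e$.

Take unit vectors $v,v'$. The resolvent identity shows that $\|(\mathbf Gv')_e\|$ and $\|(\mathbf G^ev')_e\|$ are comparable. Iterating it gives, for $j<k$,
\[\E\langle v,\mathbf X_e\mathbf Gv'\rangle=\E\langle v,\tilde{\mathbf X}_e\mathbf G\tilde{\mathbf X}_e\mathbf Gv'\rangle+O\big(N^{-3/2}\|v_e\|\,\E\|(\mathbf Gv')_e\|\big),\]
where $\tilde{\mathbf X}_e$ is an independent copy of $\mathbf X_e$. For $j=k$, the left-hand side is $O(N^{-1}\|v_e\|\,\E\|(\mathbf Gv')_e\|)$. These errors sum to $O(N^{-1/2})$. The terms in which the middle block of $\mathbf G$ is off-diagonal sum to $O(N^{-1}\|\mathbf G\|_{HS})=O(N^{-1/2})$. Therefore, in operator norm,
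\[\mathbf B\,\E\mathbf G=1+\E[\Sigma(\mathbf G)\mathbf G]+O(N^{-1/2}),\]
where $\Sigma(\mathbf Y)$ is block diagonal, with $j$-th block $\sum_{k\ne j}\sum_e\E[(\mathbf X_e)_{jk}\mathbf Y_{kk}(\mathbf X_e)_{kj}]$ for deterministic $\mathbf Y$.

Lemma \ref{es}, applied to $(\mathbf G_{kk})_k$, gives $\sum_k\Var\mathbf G_{kk}\le C$. Each block of $\Sigma(\mathbf G)$ thus has variance $O(1/N)$, and
\[(\mathbf B-\Sigma(\E\mathbf G))\,\E\mathbf G=1+O(N^{-1/2}).\]
At a cost $o(1)$, we may replace $\hat A$ by $A$, replace the normalized moments by their limits, and add a term $k=j$ to $\Sigma$. For $R_0$ large, $\mathbf Y\mapsto(\mathbf B-\Sigma(\mathbf Y))^{-1}$ is a strict contraction of the unit ball, so $\E\mathbf G$ is within $o(1)$ of its fixed point. This fixed point is upper triangular, with diagonal entries $M$ and $M''$. The block diagonal part $w'$ of its remaining entry solves $w'=\mathcal M(w+t\mathcal Cw')$. This proves the first claim. It also shows that the operator $\mathcal R:w\mapsto((GwG'')_{kk})_k$ satisfies $\E\mathcal R=(1-t\mathcal{MC})^{-1}\mathcal M+o(1)$, in operator norm with respect to $\max_k\|w_k\|$.

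The sum in \eqref{two} is $\Tr(\mathcal{RC})$. Since $\mathcal C$ maps each element of the canonical basis to an element of norm $O(1/N)$, its expectation has the stated behaviour. Finally, its differential with respect to $G$ or $G''$ has Hilbert--Schmidt norm $O(N^{-1/2})$. So Lemma \ref{es} applies with $\lambda=CN^{-1/2}$, and its variance is $O(1/N)$.
\end{proof}

\subsection{Fluctuations far from the spectrum}

\begin{prop}\label{far}
For $b,b'\in\mathcal U$, $\Cov(u(b),u(b'))+\log\Delta_N(b,b')\to0$, where the covariance is bilinear and the logarithms of the determinants are given by their power series. Every real-valued finite combination $F=\sum_nc_nu(b_n)$ with $b_n\in\mathcal U$ is asymptotically normal.
\end{prop}

\begin{proof}
We prove that, for every $\chi:\R\to\C$ with bounded first and second derivatives,
\begin{equation}\label{stein}
\Cov(u(b),\chi(F))=-\sum_nc_n\log\Delta_N(b,b_n)\,\E\chi'(F)+o(1),
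\end{equation}
uniformly in terms of these bounds. As $\overline{u(b)}=u(b^*)$, the choice $\chi(x)=x$ gives the first claim. The choice $\chi(x)=e^{i\lambda x}$ shows that the characteristic function $\phi_N$ of $F-\E F$ satisfies $\phi_N'=-\lambda\Var(F)\phi_N+o(1)$ locally uniformly, which gives the second.

Differentiating $\E[u(b)(x)\,\chi(F)(x^t)]$ in $t$, we obtain
\begin{equation}\label{covid}
\Cov(u(b),\chi(F))=\int_0^1\sum_e\E\big[\Cov_e\big(u(b)(x),\chi(F)(x^t)\big)\big]\,dt .
\end{equation}
Here $\Cov_e$ is the covariance when the two coordinates $e$ are replaced by one and the same fresh sample, all other coordinates being frozen. Below, $F$ is evaluated at $x^t$, and $b'$ is one of the $b_n$.

For $e=(\alpha,j,k)$, we drop the index $\alpha$ and put $a_{jk}=\Tr(\gamma G_{kj})$ and $q=\Tr(\gamma G_{jj}\gamma G_{kk})$. Primes refer to $G'$, and a superscript $e$ means that the entry $e$ is set to zero. In this proof, $o_e$ is the sum of the norms of the blocks $(j,k)$ and $(k,j)$ of all the resolvents $G^e$, $G'^e$ involved. Since $\|G-G^e\|\le C|x_e|$, we have $o_e\le C$ and $\sum_e\E o_e^2\le CN$.

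\emph{Step 1: expansion in one entry.} Let $w$ be the value of the entry $e$. Set $\eps=|w|o_e+|w|^2$ if $j<k$, and $\eps=|w|$ if $j=k$. Taylor's formula gives
\[u-u^e=-wa^e_{jk}-\bar wa^e_{kj}-|w|^2q^e+O(|w|\eps)\quad(j<k),\qquad u-u^e=-wa^e_{jj}+O(|w|\eps)\quad(j=k),\]
and $\chi(F)-\chi(F^e)=\chi'(F^e)(F-F^e)+O(|w|\eps)$. We have $\sum_e\E\eps^2\le C$, and $\sum_e\E[|w|^2\eps^2]\to0$ by \eqref{trunc}. By Cauchy--Schwarz, the integrand in \eqref{covid} is $\sum_nc_n\sum_e\E[\chi'(F^e)B_e^e]+o(1)$. Here $B_e=\E[W_{jj}^2]a_{jj}a'_{jj}$ if $j=k$, and otherwise
\begin{align*}
B_e=\sum_{(i,l)\in\{(j,k),(k,j)\}}\Big(&\E|W_{il}|^2a_{il}a'_{li}+\E[W_{il}^2]a_{il}a'_{il}\\
&+\E[W_{il}|W_{il}|^2](a_{il}q'+qa'_{il})\Big)+\Var(|W_{jk}|^2)\,qq'.
\end{align*}

\emph{Step 2: restoring the entry.} Let $j<k$ and $\varsigma=|x_e|+|x_e^t|$. Then
\[a_{il}=a^e_{il}+\overline{W_{il}}\,q^e+O(\varsigma(o_e+\varsigma)),\qquad q=q^e+O(\varsigma),\qquad\chi'(F)=\chi'(F^e)+O(\varsigma(o_e+\varsigma)),\]
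and similarly with primes. The terms linear in $x_e$ or $x_e^t$ have mean zero. The products of the two linear terms give
\[\E[\chi'(F)B_e]=\E\Big[\chi'(F^e)\Big(B_e^e+2t\,\frac{\sigma^4+|\theta|^2+o(1)}{N^2}\,q^eq'^e\Big)\Big]+\text{error}.\]
The error is $O(\E[N^{-1}\varsigma(o_e+\varsigma)^2+N^{-3/2}\varsigma(o_e+\varsigma)+N^{-2}\varsigma])$, and its sum over $e$ is $O(N^{-1/2})$. Restoring the diagonal entries also costs $O(N^{-1/2})$ in total. Consequently,
\begin{equation}\label{restored}
\sum_e\E[\chi'(F^e)B_e^e]=\E\Big[\chi'(F)\Big(\sum_eB_e-2t\sum_\alpha\frac{\sigma_\alpha^4+|\theta_\alpha|^2}{N^2}\sum_{j<k}qq'\Big)\Big]+o(1).
\end{equation}

\emph{Step 3: the limit.} The third moment terms in $\sum_eB_e$ form a bounded number of sums $O(N^{-3/2})\sum_{j<k}v_jY_{jk}v'_k$, with $\|Y\|$, $|v_j|$ and $|v'_k|$ bounded. The upper triangular part of $Y$ has norm $O(\log N)$, by dyadic decomposition of the triangle. These terms are therefore $O(N^{-1/2}\log N)$.

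The second moment terms are, up to $o(1)$, the two sums in \eqref{two} with their diagonal terms removed. The diagonal entries replace these terms. Thus, by Lemma \ref{lln}, the inner bracket in \eqref{restored} equals
\begin{align*}
&\Tr((1-tT)^{-1}T)+\Tr((1-t\tilde T)^{-1}\tilde T)+\sum_{\alpha,j}\frac{\tilde\sigma_\alpha^2-\sigma_\alpha^2-\Re\theta_\alpha}N\Tr(\gamma_\alpha M_{jj})\Tr(\gamma_\alpha M'_{jj})\\
&\quad+\sum_{\alpha,j,k}\frac{\kappa_\alpha+(1-2t)(\sigma_\alpha^4+|\theta_\alpha|^2)}{2N^2}\Tr(\gamma_\alpha M_{jj}\gamma_\alpha M_{kk})\Tr(\gamma_\alpha M'_{jj}\gamma_\alpha M'_{kk})
\end{align*}
up to $o(1)$ in $L^1$, uniformly in $t$. The integral of this deterministic expression over $[0,1]$ is $-\log\Delta_N(b,b')$. This proves \eqref{stein}.
\end{proof}

\subsection{Analytic continuation}
Fix $z\notin\R$, and consider the segment from $ze_{11}$ to $ze_{11}\pm2iR_0I_m$, with the sign of $\Im z$. By \eqref{lin} near its first endpoint, and by the bound on the imaginary part elsewhere, it has a bounded convex open neighbourhood $\cO$ on which $M(b)$ is bounded and $G(b)$ is bounded on $\Omega'$. On $\Omega'$, $u$ extends from $\cO\cap\mathcal U$ to a branch of $\log\det(b-H)$ on $\cO$. Let $Y_N(b)$ be the centred version of $\mathbf 1_{\Omega'}u(b)$. By Lemma \ref{es}, $\sup_{N,b}\E|Y_N(b)|^2<\infty$. By \eqref{trunc}, up to errors tending to zero in $L^2$, we have $Y_N(b)=u(b)-\E u(b)$ on $\cO\cap\mathcal U$ and $\partial_zY_N(ze_{11})=\xi_N(\varphi_z)$.

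The random function $Y_N$ is bounded in mean square in the Bergman space of $\cO$. By the identity theorem, the evaluations at points of $\cO\cap\mathcal U$ span a dense subspace of the dual of this space. So $\xi_N(\varphi_z)$ can be approximated in $L^2$, uniformly in large $N$, by finite combinations of the centred variables $u(b)$ with $b\in\mathcal U$. By Proposition \ref{far}, $\xi_N(f)$ is asymptotically normal for every real function $f$ in the span of the $\varphi_z$.

Let $\cO'$ be attached in the same way to $z'$. On $\cO\times\cO'$, the operators $T$ and $\tilde T$ have bounded trace and bounded Hilbert--Schmidt norm. Indeed, $\mathcal M$ is bounded for the Hilbert--Schmidt norm, the matrix entries of $\mathcal C$ are $O(1/N)$, and $\sum_{j,k}\|M_{kj}\|\|M''_{jk}\|\le CN$. Since $|\det(1-T)|\le\exp(|\Tr T|+\|T\|_{HS}^2/2)$, the analytic functions
\[\Delta_N(b,b')\exp\E[Y_N(b)Y_N(b')]\]
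are uniformly bounded on $\cO\times\cO'$. They tend to $1$ on an open subset by Proposition \ref{far}, hence locally uniformly by Vitali's theorem. Taking logarithms and differentiating proves (ii).

\subsection{Tightness and conclusion}
Let $f\in\cW$ be real. Its mollifications converge to $f$ uniformly and in $\cW$, by dominated convergence. On the support of $\chi_0$, a smooth function is a $C^2$ limit of polynomials, hence of real functions in the span of the $\varphi_z$. Given $\eps>0$, we can therefore find such a function $h$ with $\|\chi_0(f-h)\|_{\cW}\le\eps$. Theorem \ref{thmvar} and \eqref{trunc} give
\[\limsup_N\|\xi_N(f)-\xi_N(h)\|_{L^2}\le C\eps .\]
This proves (i). If $\Gamma_N\to\Gamma$, the same approximation and (ii) show that all covariances converge, to a form with the stated properties, and that these properties determine it. Convergence of finite-dimensional distributions follows from (i) by linearity.

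Finally, $\E|\xi_N(\varphi_z)|^2$ is locally uniformly bounded by Theorem \ref{thmvar}. The mean value inequality then bounds the second moment of $\sup_z|\xi_N(\varphi_z)|$ over each compact set, and Montel's theorem gives tightness. It also gives a convergent subsequence of $(\Gamma_N)$, by (ii). This proves (iii). \qed

\section{Proof of Theorem \ref{thmopt}}\label{secopt}

Let $\mathcal X$ be $W^{1,1}(\R)$, or $H^s(\R)$ with $s>1/2$. Each $\xi_N$ is a continuous linear map from $\mathcal X$ to the space of random variables with convergence in probability. If $(\xi_N(f))_N$ is tight for every $f\in\mathcal X$, these maps are equicontinuous, by the Banach--Steinhaus theorem \cite[Theorem 2.6]{Rud}. It therefore suffices to find $f_N\to0$ in $\mathcal X$ such that $\xi_N(f_N)$ does not tend to zero in probability.

(i) Normalize the GUE so that its limiting spectrum is $[-2,2]$. Its number of positive eigenvalues, centred and divided by $(\log N/2\pi^2)^{1/2}$, converges to a standard Gaussian variable \cite{Gus}. Let $h_N$ be piecewise linear, equal to $1$ on $[0,3]$ and to $0$ outside $[-\delta_N,4]$. If $\delta_N$ is small enough, $\Tr h_N(X_N)$ differs from this number by $o(1)$ in $L^1$. Since $h_N$ is bounded in $W^{1,1}$, we may take $f_N=h_N/\sqrt{\log N}$.

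(ii) Let $D=\operatorname{diag}(j/N)_{1\le j\le N}$, $v=N^{-1/2}(1,\dots,1)^{\mathsf T}$ and $B=e_1v^*$. The matrix $B$ has norm $1$ and is a combination of two bounded Hermitian matrices. With $W$ a GUE matrix, take
\[X_N=D+B^*WB=D+N^{-1/2}\zeta\,vv^*,\]
where $\zeta=\sqrt NW_{11}$ is a standard Gaussian variable. For $0<|\mu|\le1/2$, the number $(j+\mu)/N$ is an eigenvalue if and only if
\[\frac{\sqrt N}\zeta=\sum_{k=1}^N\frac1{\mu+j-k},\]
and the right-hand side is $1/\mu+O(\log N)$. For fixed $\zeta\ne0$, the intermediate value theorem shows that the $N$ eigenvalues are $j/N+\delta(\zeta+o(1))$, uniformly in $j$, where $\delta=N^{-3/2}$.

Let $\phi\in C_c^\infty(\R)$ be real and nonzero, and set
\[f_N(x)=\frac1N\sum_{j=1}^N\phi\Big(\frac{x-j/N}\delta\Big).\]
For large $N$ the bumps have disjoint supports. So $\Tr f_N(X_N)$ is bounded, and it converges in distribution to the nonconstant variable $\phi(\zeta)$. On the other hand,
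\[\|f_N\|_{H^s}\le\|f_N\|_{L^2}^{1-s}\|f_N\|_{H^1}^s\le CN^{-1}(N\delta)^{1/2}\delta^{-s}=CN^{3s/2-5/4},\]
which tends to zero when $s<5/6$. \qed

\appendix

\section{Tools}

\begin{lem}\label{es}
Let $x=(x_e)$ be independent random vectors of fixed dimension, with $\E|x_e|^2\le C/N$ and $\sum_e\E|x_e|^4\le C$. Let $F$ be a $C^2$ function with values in a Hilbert space, such that $\sum_e\|\nabla_eF\|^2\le N\lambda^2$ and $\|\nabla_e^2F\|\le\lambda$ for all $e$. Then $\Var F\le C\lambda^2$. In the setting of Section \ref{reduction}, if these bounds and $\|F\|\le N\lambda$ hold on $\Omega'$, then $\Var(\mathbf 1_{\Omega'}F)\le C\lambda^2$.
\end{lem}

\begin{proof}
By the Efron--Stein inequality, $\Var F\le\sum_e\E\|F'_e-F''_e\|^2$, where $F'_e$ and $F''_e$ are the values of $F$ after $x_e$ is replaced by independent copies $x_e'$ and $x_e''$. Expanding around $x$,
\[F'_e-F''_e=\nabla_eF(x)(x_e'-x_e'')+O\big(\lambda(|x_e|+|x_e'|+|x_e''|)^2\big).\]
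Since $(x_e',x_e'')$ is independent of $x$, the first claim follows. For the second, this expansion is valid when $x\in\Omega$. The event $\Omega^c$ contributes $O(N^4\lambda^2\P(\Omega^c))$.
\end{proof}

The next estimate is of a well-known type, see for instance \cite{RV}. We include a proof under our moment assumptions.

\begin{lem}\label{smallball}
Let $\xi_k$ be independent centred complex variables with $1/2\le\E|\xi_k|^2\le1$ and $\E|\xi_k|^4\le C_0$. For every nonzero matrix $B$ and every vector $a$,
\[\P\big(\|B\xi+a\|^2\le c\|B\|_{HS}^2\big)\le C\exp\big(-c\|B\|_{HS}^2/\|B\|^2\big),\]
where $c$ and $C$ depend only on $C_0$.
\end{lem}

\begin{proof}
Assume that $\|B\|=1$, and put $S=\|B\|_{HS}^2$. Let $\zeta$ be a standard complex Gaussian vector, and let $d=\xi-\xi'$ with $\xi'$ an independent copy of $\xi$. We use the identity $e^{-\|v\|^2}=\E e^{2i\Re\langle\zeta,v\rangle}$. We also use $|\E e^{2iY}|\le\exp(-\E\sin^2(Y-Y'))$, valid for independent real variables $Y,Y'$ with the same law. They give
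\[\E e^{-\|B\xi+a\|^2}\le\E e^{-\phi(\zeta)^2},\qquad\phi(\zeta)^2:=\sum_k\E_d\sin^2\Re\big(\overline{(B^*\zeta)_k}\,d_k\big).\]
The function $\phi$ is $\sqrt2$-Lipschitz. By the Paley--Zygmund inequality, $\P(|d_k|\ge1/2)\ge c$, so
\[\E\phi^2=\frac12\sum_k\E\big[1-e^{-\|Be_k\|^2|d_k|^2}\big]\ge cS .\]
Gaussian concentration yields $\E e^{-\phi^2}\le Ce^{-cS}$, and we conclude by Markov's inequality.
\end{proof}

\section{Truncation and norm of Wigner matrices}

Let $\hat W_\alpha$ be obtained from $W_\alpha$ by replacing the entries of modulus greater than $1$ by $0$, and let $\hat X_N=P(\hat W,D)$.

\begin{lem}\label{truncation}
There is a sequence $\eps_N\to0$ such that $\E|\Tr f(X_N)-\Tr f(\hat X_N)|^2\le\eps_N\|f'\|_{L^1}^2$ for all $f\in\cW$. Moreover $\|\E\hat W_\alpha\|=O(N^{-1})$, and the matrices $\hat W_\alpha-\E\hat W_\alpha$ satisfy \eqref{trunc} as well as Assumptions \eqref{off} and \eqref{diag} with the same limits.
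\end{lem}

\begin{proof}
The number $n$ of discarded entries is a sum of independent Bernoulli variables. The Lindeberg conditions give $\E n\to0$, and so $\E n^2\to0$. Since $X_N-\hat X_N$ has rank at most $Cn$, interlacing gives $|\Tr f(X_N)-\Tr f(\hat X_N)|\le Cn\|f'\|_{L^1}$. The entries of $\E\hat W_\alpha$ are $O(N^{-2})$ off the diagonal and $O(N^{-1})$ on it, which bounds its norm. The claims on moments follow from the Lindeberg conditions. For example, $\E|\hat W_{12}|^6\le\delta^2\E|W_{12}|^4+\E[|W_{12}|^4\mathbf 1_{|W_{12}|>\delta}]$ for every $\delta>0$.

It remains to bound $\|\hat W_\alpha\|$. Its diagonal has norm at most $1$. An off-diagonal entry exceeds $N^{-1/8}$ in modulus with probability $O(N^{-3/2})$. Outside an event of probability $O(N^{-14})$, each row therefore has at most $30$ such entries, and they form a matrix of norm at most $30$.

The remaining off-diagonal entries form a matrix whose mean has norm $o(1)$. After centring, let $Y$ be the real or imaginary part of its upper triangle. Lata\l a's inequality \cite{Lat} states that
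\[\E\|Y\|\le C\Big(\max_j\Big(\sum_k\E Y_{jk}^2\Big)^{1/2}+\max_k\Big(\sum_j\E Y_{jk}^2\Big)^{1/2}+\Big(\sum_{j,k}\E Y_{jk}^4\Big)^{1/4}\Big),\]
and the right-hand side is $O(1)$. The norm is a convex $1$-Lipschitz function of independent variables bounded by $2N^{-1/8}$. By Talagrand's inequality \cite{Tal}, it exceeds its mean by more than $1$ with probability at most $Ce^{-cN^{1/4}}$.
\end{proof}

\end{document}
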